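\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\ka{\kappa}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,d}
\newcommand\oi{[0,1]}
\newcommand\one{\mathbf 1}
\newcommand\PP{\mathbb P}
\newcommand\cC{\mathcal C}
\newcommand\pto{\overset{\mathrm p}{\to}}
\newcommand\wto{\rightharpoonup}
\newcommand\dcut{\delta_{\square}}
\newcommand\cn[1]{\|#1\|_{\square}}
\newcommand\on[1]{\|#1\|_{L^1}}
\newcommand\hhka{\widehat\kappa'}
\newcommand\tka{\widetilde\kappa}
\newcommand\tA{\widetilde A}
\newcommand\tG{\widetilde G}

\begin{document}
\title{Duality in inhomogeneous random graphs,\\ via vertex thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the giant component of a random graph is deleted, what remains often
resembles another random graph of the same kind. Janson and Riordan proved
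this for graphs with independent edges whose rescaled edge probabilities
converge in the cut metric to an irreducible integrable kernel. We give a
short, self-contained proof of their theorem. It uses one random threshold
per vertex, as in Sellke's construction of an epidemic, and needs no tree
counting or sprinkling. The size and uniqueness of the giant component, which
are inputs to the original proof, come out of the same argument.
\end{abstract}

\section{Introduction and results}

All matrices in this note are symmetric with non-negative entries. For an
$n$-by-$n$ matrix $A_n=(a_{vw})$, the graph $G_n=G(A_n)$ has vertex set
$[n]=\{1,\dots,n\}$, and its pairs $vw$ are joined independently, with
probabilities $p_{vw}=\min\{a_{vw}/n,1\}$. For a random matrix, this describes
the law of the graph conditional on the matrix.

A duality principle identifies the graph left when the giant component is
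removed. For $G(n,\lambda/n)$ the idea goes back to Bollob\'as~\cite{BB84} and
{\L}uczak~\cite{Luczak}. Molloy and Reed~\cite{MR} obtained a version for given
degree sequences, and Bollob\'as, Janson and Riordan~\cite{kernels} one for
graphs with vertex types. The principle for $G(A_n)$, assuming only
convergence in the cut metric, is due to Janson and Riordan~\cite{JR}. The
purpose of this note is to give a simpler proof of their result, under exactly
their hypotheses.

We begin with the definitions, in notation close to that of~\cite{JR}. A
\emph{kernel} on a probability space $(\mathcal S,\mu)$ is a symmetric,
non-negative, integrable function on $\mathcal S^2$. The \emph{cut
norm}~\cite{FK} of $W\in L^1(\mathcal S^2)$ is
\[
 \cn W=\sup_{|f|,|g|\le1}\Bigl|\iint f(x)W(x,y)g(y)\dd\mu(x)\dd\mu(y)\Bigr|
 \le\on W.
\]
For a map $\sigma$ into $\mathcal S$, let
$W^{(\sigma)}(x,y)=W(\sigma(x),\sigma(y))$ be the \emph{pull-back} of $W$. The
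\emph{cut metric}~\cite{BCLSV} is
\[
 \dcut(\ka_1,\ka_2)=\inf\cn{\ka_1^{(\sigma_1)}-\ka_2^{(\sigma_2)}},
\]
where $\sigma_1,\sigma_2$ range over measure-preserving maps from a common
probability space to the spaces carrying $\ka_1,\ka_2$. Unless stated
otherwise, our space is $\oi$ and $\mu$ is Lebesgue measure. For two kernels on
this space, an equivalent definition takes $\sigma_2$ to be the identity and
$\sigma_1$ a measure-preserving bijection; see~\cite{BCLSV,Jsurvey}. A matrix
$A_n$ is regarded as a kernel on $[n]$ with the uniform measure or,
equivalently, as a step function on $\oi^2$.

A kernel $\ka$ is \emph{irreducible} if $\int_{Z\times Z^{\mathrm c}}\ka>0$
whenever $0<\mu(Z)<1$. Consider the branching process in which a particle of
type $x$ has a Poisson process of children with intensity $\ka(x,y)\dd\mu(y)$.
Let $\rho(x)$ be its survival probability, starting from one particle of type
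$x$, and put $\bar\rho=\int\rho\dd\mu$. Almost every type has positive
probability of being childless, so $\bar\rho<1$. The \emph{dual kernel} $\hhka$
is the function $\ka$, regarded as a kernel with respect to the probability
measure
\[
 \dd\widehat\mu'(x)=\frac{1-\rho(x)}{1-\bar\rho}\dd\mu(x).
\]

Let $\cC_1,\cC_2,\dots$ be the vertex sets of the components of $G_n$, ranked
by decreasing size, with ties settled by a fixed order on the subsets of $[n]$.
Deleting $\cC_1$ from $G_n$ leaves a graph $\tG_n$, and deleting the
corresponding rows and columns from $A_n$ leaves a matrix $\tA_n$. We write
$\pto$ for convergence in probability, and `whp' for `with probability tending
to~$1$'.

\begin{theorem}\label{main}
Suppose that $\ka$ is an irreducible kernel on $\oi$, and that the matrices
$A_n$, which may be random, satisfy $\dcut(A_n,\ka)\pto0$. Then
\begin{equation}\label{dual}
 \dcut(\tA_n,\hhka)\pto0.
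\end{equation}
Moreover,
\begin{equation}\label{giant}
 |\cC_1|/n\pto\bar\rho\qquad\text{and}\qquad|\cC_2|/n\pto0.
\end{equation}
\end{theorem}

Here \eqref{dual} is the main theorem of~\cite{JR}. Statement \eqref{giant} is
the giant component theorem of Bollob\'as, Janson and Riordan~\cite{cutsub}; we
include it because we shall prove it on the way. As in
\cite[Theorem~1.2]{JR}, the two statements together describe the graph $\tG_n$
itself.

\begin{theorem}\label{graph}
In the setting of Theorem~\ref{main}, suppose that $\bar\rho>0$. Put
$m=n-|\cC_1|$, $B_n=(m/n)\tA_n$ and $\tka=(1-\bar\rho)\hhka$. Then
$m/n\pto1-\bar\rho$ and $\dcut(B_n,\tka)\pto0$, and there is a coupling in which
$\tG_n=G(B_n)$ whp.
\end{theorem}

\begin{proof}
The two limits are immediate from \eqref{dual} and \eqref{giant}. For the
coupling we follow the conditioning argument of~\cite{JR}. Condition on $A_n$.
For $C\subseteq[n]$, let $\alpha(C)$ be the probability that $C$ is a
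component, and let $\beta(C)$ be the probability that $G_n-C$ has a component
ranking ahead of $C$. The first event is independent of $G_n-C$. Hence, given
$\cC_1=C$, the law of $\tG_n$ is that of $G(B_n)$ conditioned on an event of
probability $1-\beta(C)$. Writing $\eta=\bar\rho/2$, we may therefore couple the
graphs so that they differ with probability at most
\[
 \PP(|\cC_1|<\eta n)+\sum_{|C|\ge\eta n}\alpha(C)\beta(C).
\]
The sum is the expected number of $i\ge2$ with $|\cC_i|\ge\eta n$, so it is at
most $\eta^{-1}\PP(|\cC_2|\ge\eta n)$. Now average over $A_n$ and use
\eqref{giant}.
\end{proof}

The proof of \eqref{dual} in~\cite{JR} locates the giant component by counting
the small ones. It shows that weighted tree integrals are Lipschitz in the cut
norm, passes to a Poisson multigraph, discards components with cycles, and
computes two moments, adapting arguments from~\cite{cutsub} at each stage. It
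then appeals to \eqref{giant}, whose proof in~\cite{cutsub} requires sprinkling
as well.

We use none of these steps. We generate the partition into components from $n$
independent thresholds. The law of large numbers for the thresholds then turns
two exact relations between vertex sets into inequalities between functions on
$\oi$, and these determine the giant component.

The thresholds are an idea of Sellke~\cite{Sellke}. For related constructions
and final-size theorems for Reed--Frost epidemics with one or finitely many
types, see Scalia-Tomba~\cite{ST85,ST86} and Neal~\cite{Neal}; for the
correspondence between epidemics and random graphs, see Barbour and
Mollison~\cite{BM}. Detecting the giant as the one long stretch of an
exploration is also familiar, for example from Janson and Luczak~\cite{JL}.
What we add is that thresholds, combined with weak compactness, handle all
vertex sets at once, even under cut convergence to an unbounded kernel.

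Among more recent work, van der Hofstad~\cite{vdH} finds the local limit of the
complement of the giant, assuming local convergence and a condition that large
components merge. Ma and Sun~\cite{MS} use an exploration to find the
fluctuations of the types in the giant for certain bounded kernels, starting
from the law of large numbers of~\cite{kernels}.

\section{Proofs}

We shall show that the indicator function of $\cC_1$ converges weakly to $\rho$
(Theorem~\ref{profile}); a change of variables will then give \eqref{dual}.

It is enough to treat deterministic $A_n$, with $n$ running through any infinite
set. Indeed, in the random case every subsequence has a further subsequence
along which $\dcut(A_n,\ka)\to0$ almost surely, and there we can condition on
the matrices and use bounded convergence.

We may thus partition $\oi$, for each $n$, into \emph{cells} $I_1,\dots,I_n$ of
measure $1/n$ so that the kernel $\ka_n$ equal to $a_{vw}$ on $I_v\times I_w$
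satisfies $\cn{\ka_n-\ka}\to0$. We identify each vertex with its cell. Vertex
sets then become subsets of $\oi$, and functions on $[n]$ become functions on
$\oi$. Relations between functions are understood to hold almost everywhere.

For uniformly bounded functions, write $g_n\wto g$ if $\int fg_n\to\int fg$ for
every $f\in L^1$. Such weak limits preserve non-strict inequalities, and every
sequence of $\oi$-valued functions has a weakly convergent subsequence.

For bounded $g\ge0$, put
\[
 Tg(x)=\int\ka(x,y)g(y)\dd\mu(y),\qquad \Phi g=1-e^{-Tg}.
\]
The map $\Phi$ is increasing, and $(\Phi^k1)(x)$ is the probability that a
particle of type $x$ has descendants in generation $k$. Thus
$\Phi^k1\searrow\rho$. Dominated convergence and iteration give, respectively,
\begin{equation}\label{max}
 \Phi\rho=\rho,\qquad\text{and}\qquad
 g\le\rho\ \text{ whenever }\ 0\le g\le\Phi g.
\end{equation}

Now let $U_n(v)$, $v\in[n]$, be independent and uniform on $(0,1)$. For
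$S\subseteq[n]$ define
\[
 \pi_S(v)=1-\prod_{w\in S}(1-p_{vw}),\qquad
 F(S)=\{v\in[n]:U_n(v)\le\pi_S(v)\}.
\]
Both increase with $S$. The set $F(S)$ will stand in for the neighbourhood
of~$S$.

\begin{lemma}\label{sellke}
List the components of $G_n$ as $D_1,D_2,\dots$ in order of their least
vertices, and put $R_j=D_1\cup\dots\cup D_j$, with $R_0=\emptyset$. We may
couple $G_n$ and $U_n$ so that
\begin{enumerate}
\item[(i)] $F(R_j)\subseteq R_j$ for every $j\ge0$;
\item[(ii)] for every $j\ge1$, all but at most one vertex of $D_j$ lies in
$F(R_j)\setminus F(R_{j-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build sets $\emptyset=S_0\subset S_1\subset\dots\subset S_n=[n]$ as follows.
Let $N_t$ be the set of vertices outside $S_t$ with a neighbour in $S_t$. Let
$w$ be the least vertex of $N_t$ or, if $N_t=\emptyset$, the least vertex
outside $S_t$, and put $S_{t+1}=S_t\cup\{w\}$. Define a second process by the
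same rule, but with $N_t=F(S_t)\setminus S_t$.

In both processes $N_0=\emptyset$ and $N_t\setminus\{w\}\subseteq N_{t+1}$. We
claim that in both, given the history up to time $t$, the vertices
$v\notin S_{t+1}\cup N_t$ enter $N_{t+1}$ independently with probabilities
$p_{vw}$. In the first process this holds because the history depends only on
pairs meeting $S_t$. In the second, the history imposes a separate condition on
each threshold. For such a $v$ the condition is $U_n(v)>\pi_{S_t}(v)$, so $v$
stays out with conditional probability
\[
 \frac{1-\pi_{S_{t+1}}(v)}{1-\pi_{S_t}(v)}=1-p_{vw}.
\]
The processes thus have the same law, and we couple them to coincide.

The first process exhausts $D_1,D_2,\dots$ in turn, and $N_t=\emptyset$ when
$S_t=R_j$. This gives (i). Each vertex of $D_j$ except the first is taken from
some $N_t\subseteq F(S_t)\subseteq F(R_j)$, and by (i) it is not in
$F(R_{j-1})$. This gives (ii).
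\end{proof}

Realize these couplings, for all $n$, on one probability space. The next two
lemmas show that $F$ becomes $\Phi$ in the limit. The first is deterministic;
its last step serves the same purpose as the removal of large entries in
\cite[Lemma~2.1]{cutsub}.

\begin{lemma}\label{strong}
If $S_n\subseteq[n]$ and $\one_{S_n}\wto g$ along a subsequence, then
$\pi_{S_n}\to\Phi g$ in $L^1$ along that subsequence.
\end{lemma}

\begin{proof}
Put $s_n(v)=\sum_{w\in S_n}a_{vw}/n$. The definition of the cut norm gives
$\on{s_n-T\one_{S_n}}\le\cn{\ka_n-\ka}\to0$. Also
$T\one_{S_n}(x)\to Tg(x)$ whenever $\ka(x,\cdot)\in L^1$, and these functions
are dominated by $T1\in L^1$. Hence $s_n\to Tg$ and $1-e^{-s_n}\to\Phi g$ in
$L^1$.

Let $b_n(v)=\max_w a_{vw}/n$. Then $|\pi_{S_n}-(1-e^{-s_n})|\le b_n$. This is
trivial where $b_n\ge1$. Elsewhere, multiplying the inequalities
$e^{-p}\ge1-p\ge e^{-p}(1-p^2)$ for $p=a_{vw}/n$, $w\in S_n$, gives
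\[
 e^{-s_n}\ge1-\pi_{S_n}\ge e^{-s_n}(1-b_ns_n)\ge e^{-s_n}-b_n.
\]

It remains to show that $\int b_n\to0$. Fix $k$, and for $n\ge k$ split $[n]$
into sets $V_1,\dots,V_k$ of size at most $2n/k$. For each $v$ choose $w(v)$
maximizing $a_{vw}$. The set $E=\bigcup_iV_i\times w(V_i)\subseteq\oi^2$ is a
disjoint union of $k$ product sets and has measure at most $2/k$. Moreover,
\[
 \int b_n=\frac1{n^2}\sum_va_{v,w(v)}\le\int_E\ka_n
 \le\int_E\ka+k\cn{\ka_n-\ka}.
\]
Since $\ka$ is integrable, the result follows on letting $n\to\infty$ and then
$k\to\infty$.
\end{proof}

\begin{lemma}\label{lln}
With probability one, the following holds for every subsequence and every
choice of sets $S_n\subseteq[n]$: if $\one_{S_n}\wto g$, then
$\one_{F(S_n)}\wto\Phi g$.
\end{lemma}

In particular, the sets $S_n$ may depend on the thresholds.

\begin{proof}
For $s,t\in\oi$, the quantity $\mu\{x\le s:U_n(x)\le t\}$ has mean $st$ and is a
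sum of $n$ independent variables with values in $[0,1/n]$. By Hoeffding's
inequality and the Borel--Cantelli lemma, almost surely it tends to $st$ for all
rational $s,t\in\oi$. Fix such an outcome. The functions $\one_{[0,s]}$ with $s$
rational span a dense subspace of $L^1$, so
\begin{equation}\label{simple}
 \one_{\{U_n\le h\}}\wto h
\end{equation}
for every rational constant $h\in\oi$. Summing over level sets extends
\eqref{simple} to all simple functions $h$ with rational values in $\oi$.

Now suppose that $\one_{S_n}\wto g$, and let $\eps>0$. Choose two such simple
functions $h^-$ and $h^+$, both within $2\eps$ of $\Phi g$, with
\[
 h^-\le\max\{\Phi g-\eps,0\},\qquad h^+\ge\min\{\Phi g+\eps,1\}.
\]
By Lemma~\ref{strong}, $h^-\le\pi_{S_n}\le h^+$ outside a set of measure $o(1)$.
So by \eqref{simple} every weak limit point of
$\one_{F(S_n)}=\one_{\{U_n\le\pi_{S_n}\}}$ lies between $h^-$ and $h^+$. As
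$\eps$ is arbitrary, the only limit point is $\Phi g$.
\end{proof}

Irreducibility is needed only in the next lemma. Its proof adapts the symmetry
argument used in \cite[Section~5]{kernels} to show that $\Phi$ has at most one
non-zero fixed point.

\begin{lemma}\label{compare}
Suppose that $0\le u\le1$, $\Phi u\le u$ and $\int u>0$. Then
\begin{enumerate}
\item[(i)] the only bounded $d\ge0$ with $d\le\Phi(u+d)-\Phi u$ is $d=0$;
\item[(ii)] $u\ge\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Z=\{u=0\}$ we have $Tu=0$, so $\ka$ vanishes on $Z\times Z^{\mathrm c}$.
Since $\mu(Z)<1$, irreducibility gives $u>0$ almost everywhere.

The inequality in (i) reads $d\le e^{-Tu}\,\Phi d$. Also
$(Tu)e^{-Tu}\le1-e^{-Tu}\le u$. Hence, by the symmetry of $\ka$,
\[
 \int u\cdot Td=\int d\cdot Tu\le\int u\cdot\Phi d<\infty.
\]
But $\Phi d\le Td$, with strict inequality wherever $Td>0$. Thus $Td=0$, and so
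$d\le\Phi d=0$.

For (ii), let $d=\max\{\rho-u,0\}$. Then
$\rho-u\le\Phi\rho-\Phi u\le\Phi(u+d)-\Phi u$. The last expression is
non-negative, so (i) applies and $d=0$.
\end{proof}

We can now locate the giant component. The following result takes the place of
both \eqref{giant} and \cite[Theorem~2.5]{JR} in the original argument.

\begin{theorem}\label{profile}
With probability one, $\one_{\cC_1}\wto\rho$ and $|\cC_2|=o(n)$.
\end{theorem}

\begin{proof}
Fix an outcome for which the conclusion of Lemma~\ref{lln} holds. Consider any
subsequence and indices $j=j(n)$ for which
\[
 \one_{R_{j-1}}\wto u,\qquad\one_{D_j}\wto d,\qquad\int d>0.
\]
We claim that $u=0$ and $d=\rho$. Passing to the limit in Lemma~\ref{sellke},
by means of Lemma~\ref{lln}, gives
\[
 \Phi u\le u,\qquad\Phi(u+d)\le u+d,\qquad d\le\Phi(u+d)-\Phi u.
\]
By Lemma~\ref{compare}(i), the first and third inequalities force $u=0$. The
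second and third then say that $d=\Phi d$. So $d\le\rho$ by \eqref{max} and
$d\ge\rho$ by Lemma~\ref{compare}(ii), proving the claim.

Suppose that $|\cC_2|\ge\eps n$ infinitely often, for some $\eps>0$. For these
$n$, take $D_j$ to be whichever of $\cC_1$ and $\cC_2$ is listed later. Along a
subsequence we obtain limits with $\int u\ge\eps$ and $\int d\ge\eps$, contrary
to the claim. Hence $|\cC_2|=o(n)$.

Taking $D_j=\cC_1$ instead shows that every weak limit point of $\one_{\cC_1}$
is $\rho$ or $0$. It remains to exclude $0$ when $\bar\rho>0$. Along a
subsequence with limit $0$, the sets $R_j$ grow from $\emptyset$ to $[n]$ in
steps of size at most $|\cC_1|=o(n)$. We can therefore choose $j=j(n)$ with
$|R_j|/n\to\bar\rho/2$. A weak limit point $u$ of $\one_{R_j}$ then satisfies
$\Phi u\le u$ and $\int u=\bar\rho/2$, contradicting Lemma~\ref{compare}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
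Theorem~\ref{profile} gives \eqref{giant} at once. To prove \eqref{dual}, fix an
outcome with $\one_{\cC_1}\wto\rho$. For large $n$, the functions
\[
 h_n=\frac{1-\one_{\cC_1}}{1-|\cC_1|/n}\qquad\text{and}\qquad
 h=\frac{1-\rho}{1-\bar\rho}
\]
are probability densities bounded by $K=2/(1-\bar\rho)$, and $h_n\wto h$. Let
$\sigma_n$ and $\sigma$ be their quantile functions, which carry $\mu$ to
$h_n\dd\mu$ and $h\dd\mu$. The distribution functions converge pointwise, so
$\sigma_n\to\sigma$ almost everywhere.

The measure $h_n\dd\mu$ is spread equally over the cells outside $\cC_1$, so
$\ka_n^{(\sigma_n)}$ is a pull-back of $\tA_n$ under a measure-preserving map.
Likewise $\ka^{(\sigma)}$ is a pull-back of $\hhka$. Therefore
\[
 \dcut(\tA_n,\hhka)\le\cn{\ka_n^{(\sigma_n)}-\ka^{(\sigma)}}.
\]

If $|f|\le1$, then the image of the signed measure $f\dd\mu$ under $\sigma_n$
has a density of absolute value at most $h_n\le K$. Applying this to both test
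functions in the cut norm shows that $\cn{V^{(\sigma_n)}}\le K^2\cn V$ for every
$V\in L^1(\oi^2)$, and similarly for $\sigma$. (This is the observation made in
\cite[Lemma~2.6]{JR}.) Hence, for any continuous function $W$ on $\oi^2$,
\[
 \dcut(\tA_n,\hhka)\le
 K^2\cn{\ka_n-W}+\on{W^{(\sigma_n)}-W^{(\sigma)}}+K^2\cn{W-\ka}.
\]
The middle term tends to $0$ by bounded convergence, so
\[
 \limsup_{n\to\infty}\dcut(\tA_n,\hhka)\le2K^2\on{W-\ka}.
\]
Continuous functions are dense in $L^1$, and \eqref{dual} follows.
\end{proof}

\end{document}
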